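\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\si}{^{(i)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp rates for the incompressible limit with Brinkman's law]{Incompressible limit for a multi-species tumour model with Brinkman's law: uniqueness and sharp rates in any dimension}
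\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cell populations that move according to Brinkman's law, with a pressure law of stiffness $k$. Their incompressible limit $k\to\infty$ is known along subsequences. We prove, in any dimension, that the limit system has a unique bounded solution and that the whole family converges to it whenever the initial data converge in $L^1$. For data of bounded variation, the $L^1$-error in the densities and the pressure is $k^{-1+o(1)}$ on every bounded time interval. It is $O(1/k)$ in one dimension, and in any dimension for compactly supported Lipschitz data. The order $1/k$ cannot be improved, and the $o(1)$ cannot be removed in dimension two or higher. The key estimate shows that the flow is H\"older continuous of every exponent below one, although the velocity is only log-Lipschitz.
\end{abstract}

\maketitle

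\section{Introduction}

Mechanical models describe a tumour either by cell densities or as a saturated region with a free boundary. The incompressible limit connects the two descriptions. We study this limit for $N$ populations in $\R^d$ governed by
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_t n\si-\nabla\cdot\big(n\si\nabla W\big)&=n\si G\si(p),\qquad i=1,\dots,N,\\
-\nu\Delta W+W&=p.
\end{aligned}
\right.
\end{equation}
The second equation is Brinkman's law, with viscosity $\nu>0$. The pressure is determined by the total density $n=\sum_i n\si$ through
\begin{equation}\label{eq:law}
p=\frac{k}{k-1}\,n^{k-1}\quad\text{if } 2\le k<\infty,
\qquad\qquad
n\le1,\quad p(1-n)=0\quad\text{if }k=\infty.
\end{equation}

For one species the limit $k\to\infty$ was established by Perthame and Vauchelet \cite{PV}. Kim and Turanova \cite{KT} obtained locally uniform convergence away from the free boundary when the limit is a patch. D\k{e}biec and Schmidtchen \cite{DS} treated two species in one dimension by means of BV-estimates. The closest result to ours is that of D\k{e}biec, Perthame, Schmidtchen and Vauchelet \cite{DPSV}, who covered two species in any dimension using a nonlocal compactness criterion. Later work has concentrated on the inviscid limit $\nu\to0$, alone or jointly with other limits, cf.\ \cite{DDMS,ES,DJK,LL}. The results for $\nu>0$ rest on compactness and hold along subsequences. To our knowledge, neither uniqueness for the limit system nor any rate of convergence has been proved. This is in contrast with Darcy's law, $\nu=0$, where for one species both are available \cite{PQV,DDP}.

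We prove uniqueness and find the optimal exponent in the rate. There are two obstacles. First, the limit pressure is discontinuous and is not a function of the density. We deal with this by comparing solutions along their own characteristics, where the pressure law gives an $L^1$-contraction up to an error of order $1/k$.

Second, for $d\ge2$ the velocity $-\nabla W$ is only log-Lipschitz. An argument in the style of Yudovich \cite{Yud} would give a rate $k^{-\exp(-Ct)}$, and for the Euler equations the corresponding loss of regularity of the flow does occur \cite{BC}. We show that it does not occur here. The velocity is a gradient, and the pressure can decrease along characteristics only at a controlled rate. These two facts imply that the strain at scale $\rho$, which is pointwise $O(\log(1/\rho))$, is only $O(\sqrt{\log(1/\rho)})$ when averaged along a trajectory.

Several of our tools are borrowed. The comparison of two flows follows ideas of Loeper \cite{Loe} and of Crippa and De Lellis \cite{CDL}. A Lagrangian proof of uniqueness for the related compressible Stokes system, with a fixed $C^1$ pressure law, is due to Szlenk \cite{Szl}. Our one-sided bound on the pressure is an analogue of the Aronson--B\'enilan estimate \cite{AB}. The scale-by-scale study of a corner in our counterexample is inspired by Elgindi and Jeong \cite{EJ}.

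The paper is organised as follows. Section~\ref{sec:main} contains the assumptions and the results. In Section~\ref{sec:existence} we pass to Lagrangian variables and construct solutions for finite $k$. The bounds on the pressure and the strain are derived in Section~\ref{sec:apriori}, and the stability estimates in Section~\ref{sec:stability}. We take the limit in Section~\ref{sec:limit} and prove optimality in Section~\ref{sec:optimal}. Two auxiliary lemmas are recalled in the Appendix.

\section{Preliminaries and Statement of the Main Results}\label{sec:main}

Fix $d,N\ge1$ and $\nu,T>0$. We write $\bn=(n^{(1)},\dots,n^{(N)})$, measure such vectors in the $\ell^1$-norm, and denote the norm of $L^q(\R^d)$ by $\|\cdot\|_q$. The growth functions satisfy
\begin{equation}\label{eq:G}
G\si\in C^1(\R),\qquad G\si_p\le-\alpha<0,\qquad G\si(0)>0,\qquad G\si(p_M)\le0
\end{equation}
for some $p_M>0$. These are the assumptions of \cite{DS}, except that the species may have different homeostatic pressures.

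Fix also $M>0$ and $P\ge\max\{2,p_M\}$. A datum $\bn_0\ge0$ is \emph{admissible} for $k<\infty$ if $\|n_0\|_1\le M$ and $\frac{k}{k-1}n_0^{k-1}\le P$. It is admissible for $k=\infty$ if $\|n_0\|_1\le M$ and $n_0\le1$, and it is then admissible for every $k$. A \emph{solution of index $k$} is a non-negative pair $(\bn,p)$ in $L^\infty(0,T;L^1\cap L^\infty(\R^d))$ that satisfies \eqref{eq:law} almost everywhere and \eqref{eq:system} in the sense of distributions, with an admissible initial datum.

Here $W=K\star p$, where $K$ is the fundamental solution of $-\nu\Delta+1$. It is positive and radially decreasing, and
\[
\int K=1,\qquad K(x)+|\nabla K(x)|\le C\,\Gamma(|x|),\qquad \Gamma(s):=s^{1-d}e^{-cs}.
\]
The operator $\varphi\mapsto\nabla^2K\star\varphi$ is bounded on $L^q$ for $1<q<\infty$, and also on $L^1$ if $d=1$.

Finally, let $m=1$ if $d=1$, and fix any $m\in(d,\infty)$ if $d\ge2$. Unless stated otherwise, the constants $c,C>0$ depend only on the quantities fixed above and on the exponents in the statement at hand. They do not depend on $k$.

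\begin{theorem}[Existence, Uniqueness and Regularity]\label{thm:existence}
For every $k\in[2,\infty]$ and every admissible datum there is a solution of index $k$. For $k=\infty$ it is unique and satisfies the complementarity relation
\begin{equation}\label{eq:compl}
p\Big(W-p+\nu\sum_i n\si G\si(p)\Big)=0\qquad\text{a.e.}
\end{equation}
For every solution and every $t\le T$, the flow map $X(t,\cdot)$ of $-\nabla W$ and its inverse have the modulus of continuity
\begin{equation}\label{eq:modulus}
\rho\mapsto C\rho\exp\big(C\sqrt{\log(e/\rho)}\big),\qquad 0<\rho\le1.
\end{equation}
\end{theorem}

In particular, the flow is H\"older continuous of every exponent below one, compared with the exponent $e^{-Ct}$ in \cite{KT}, and it preserves Hausdorff dimension.

Now let $(\bn_k,p_k)$ be any solution of index $k<\infty$ with datum $\bn_{0,k}$, and let $(\bn_\infty,p_\infty)$ be the solution of index $\infty$ with datum $\bn_0$. Set
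\begin{align*}
\eps_k&:=\frac1k+\|\bn_{0,k}-\bn_0\|_1+\|\bn_{0,k}-\bn_0\|_m,
\qquad \omega(\rho):=\sup_{|h|\le\rho}\|\bn_0(\cdot+h)-\bn_0\|_1,\\
\mathcal E_k&:=\sup_{0\le t\le T}\|\bn_k(t)-\bn_\infty(t)\|_1+\int_0^T\|p_k(t)-p_\infty(t)\|_1\dd t.
\end{align*}
The natural choice $\bn_{0,k}=\bn_0$ gives $\eps_k=1/k$.

\begin{theorem}[Incompressible Limit and Rate of Convergence]\label{thm:limit}
\leavevmode
\begin{enumerate}[(i)]
\item For every $\theta\in(0,1)$ we have $\mathcal E_k\le C_\theta\big(\eps_k^\theta+\omega(\eps_k^\theta)\big)$. Hence $\mathcal E_k\to0$ whenever $\bn_{0,k}\to\bn_0$ in $L^1$, and
\[
\mathcal E_k\le C_\theta\big(1+|\bn_0|_{BV}\big)\,\eps_k^\theta\qquad\text{if }\bn_0\in BV(\R^d).
\]
\item If $d=1$, these estimates hold with $\theta=1$.
\item If $\bn_0$ is Lipschitz and compactly supported, then $\mathcal E_k\le C\eps_k$ in any dimension. Here $C$ also depends on the Lipschitz constant and the support of $\bn_0$.
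\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:optimal}
\leavevmode
\begin{enumerate}[(i)]
\item Whenever $\eps_k\to0$,
\[
\liminf_{k\to\infty}k\,\mathcal E_k\ge\frac1T\iint_{\{p_\infty>0\}}|\log p_\infty|\dd x\dd t.
\]
\item Let $d\ge2$, $N=2$, and let $G^{(1)}=G^{(2)}$ satisfy \eqref{eq:G}. For $T$ and $M$ large enough there are a compactly supported $\bn_0\in BV(\R^d)$ and solutions $(\bn_k,p_k)$ such that $\eps_k=O(1/k)$ but $\limsup_{k\to\infty}k\,\mathcal E_k=\infty$.
\end{enumerate}
\end{theorem}

The lower bound in (i) is positive unless $p_\infty$ takes only the values $0$ and $1$. For instance, by Lemma~\ref{lem:bounds} below it is positive if $p_M<1$, $\bn_0\neq0$ and $T$ is large enough for saturation to occur.

\section{Existence of Solutions and Lagrangian Formulation}\label{sec:existence}

Given a solution, put
\[
v:=-\nabla W,\qquad a:=\nabla\cdot v=(p-W)/\nu.
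\]
The field $v$ is bounded, log-Lipschitz in $x$, and in $L^\infty(0,T;W^{1,q})$ for $1<q<\infty$, and $a$ is bounded. So $v$ has a unique flow $X(t,y)$, which consists of homeomorphisms. By \cite{DL}, $X(t,\cdot)$ has Jacobian $J=\exp\int_0^ta(s,X)\dd s$, and bounded solutions of the linear equation $\partial_tu+\nabla\cdot(uv)=fu$, $f\in L^\infty$, are unique and given by the method of characteristics.

We write $\hat u(t,y):=u(t,X(t,y))$ and $w:=\hat W$, and we use a prime for the time derivative at fixed $y$. For a.e.\ label $y$,
\begin{equation}\label{eq:ode}
(\hat n\si)'=\hat n\si\Big(\frac{w-\hat p}{\nu}+G\si(\hat p)\Big),\qquad J'=\frac{\hat p-w}{\nu}\,J.
\end{equation}
In particular, $\bn\in C([0,T];L^1)$. If $n_0(y)=0$, then $\hat\bn$ and $\hat p$ vanish for all times. Otherwise we introduce
\[
r\si:=\hat n\si/\hat n,\qquad g(p,r):=\sum_ir\si G\si(p),\qquad Q:=w-\hat p+\nu g(\hat p,r),
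\]
and obtain
\begin{equation}\label{eq:odeQ}
\nu\hat n'=\hat nQ,\qquad (r\si)'=r\si\big(G\si(\hat p)-g(\hat p,r)\big),\qquad \nu\hat p'=(k-1)\hat pQ\quad\text{if }k<\infty.
\end{equation}
Fix $p_*>0$ with $p_*<\nu\min_iG\si(p_*)$. Then $Q>0$ whenever $\hat p\le p_*$. For $w\in[0,P]$, let $\Pi(w,r)$ be the unique root of $p=w+\nu g(p,r)$. The function $\Pi$ is Lipschitz and takes values in $[p_*,P]$.

\begin{lemma}[Uniform Bounds]\label{lem:bounds}
Every solution satisfies
\[
0\le p,W\le P,\qquad p\le Pn,\qquad c\le J\le C,\qquad cn_0\le\hat n\le Cn_0.
\]
If $k=\infty$, then $p\le p_M$ and \eqref{eq:compl} holds. Moreover, there is $\tau(y)\in[0,T]$ such that $\hat n<1$ and $\hat p=0$ for $t<\tau(y)$, while $\hat n=1$ and $\hat p=\Pi(w,r)$ for a.e.\ $t>\tau(y)$.
\end{lemma}

\begin{proof}
Let $k<\infty$. Where $\hat p>P$ we have $Q\le w-P\le\|(p(t)-P)_+\|_\infty$. By \eqref{eq:odeQ} and Gronwall's lemma this norm stays zero.

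Let $k=\infty$. Almost everywhere on $\{\hat n=1\}$ we have $\hat n'=0$, hence $Q=0$. This gives \eqref{eq:compl}. Where $p>p_M$, it also gives $p+\nu\alpha(p-p_M)\le W\le\|p\|_{L^\infty}$, which forces $p\le p_M$. On $\{0<\hat n<1\}$ we have $\hat p=0$ and $Q\ge\nu\min_iG\si(0)>0$. So $\hat n$ increases until it reaches $1$ and then stays there.

The remaining bounds follow from \eqref{eq:law} and \eqref{eq:ode}.
\end{proof}

Consequently $\bn$, $p$, $W$, $v$ and $a$ are bounded in $L^\infty(0,T;L^1\cap L^\infty)$, and the log-Lipschitz constant of $v$ is bounded, uniformly in $k$.

\begin{lemma}[Existence for Finite $k$]\label{lem:finite}
For $k<\infty$, every admissible datum gives rise to a solution.
\end{lemma}

\begin{proof}
The set $\mathcal K$ of all $\pi$ with $0\le\pi\le P$ and $\|\pi(t)\|_1\le M'$ for a.e.\ $t$ is convex, weakly compact and weakly metrisable in $L^2((0,T)\times\R^d)$. Given $\pi\in\mathcal K$, let $W=K\star\pi$ and let $X$ be the flow of $-\nabla W$. Solve the first equation of \eqref{eq:ode} with $w=W(t,X)$ and the pressure law \eqref{eq:law}. Since $w\le P$, we have $\hat p\le P$ and $\hat p\le Cn_0$. The Jacobian of $X$ lies in $[e^{-PT/\nu},e^{PT/\nu}]$. So $p:=\hat p\circ X^{-1}$ belongs to $\mathcal K$ if $M'$ is large.

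Let $\pi_j\rightharpoonup\pi$. The functions $W_j$ and $\nabla W_j$ are bounded and equicontinuous in $x$, and for each $x$ they converge weakly in $t$. By the Arzel\`a--Ascoli theorem and uniqueness of the flow, $X_j^{\pm1}\to X^{\pm1}$ locally uniformly. Then $w_j(\cdot,y)\rightharpoonup w(\cdot,y)$. As $w$ enters \eqref{eq:ode} linearly, $\hat p_j\to\hat p$ pointwise, and hence in $L^1$. Approximating $\hat p$ by continuous functions and using the bounds on the Jacobians, we get $p_j\to p$ in $L^1$.

The Schauder--Tychonoff theorem yields a fixed point $\pi=p$. There $(w-\hat p)/\nu=\Delta W(t,X)$, so \eqref{eq:ode} is the characteristic form of \eqref{eq:system}.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

The pressure of a cell jumps upwards when the cell saturates. The next lemma shows that it cannot jump downwards after the initial layer.

\begin{lemma}[A priori estimates I]\label{lem:onesided}
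Let $k<\infty$ and $\Theta(t):=\esssup_y(\hat p'(t,y))_-$. Then
\[
\Theta(t)\le C\big(1+ke^{-\alpha p_*(k-1)t}\big).
\]
In particular, $\int_0^T\Theta\dd t\le C$, and $\int_0^T|\hat p'(t,y)|\dd t\le C$ for a.e.\ $y$.
\end{lemma}

\begin{proof}
Let $\dot p:=\hat p'\circ X^{-1}$, so that $|\dot p|\le Ck$ and
\begin{equation}\label{eq:peq}
\partial_tp+\nabla\cdot(pv)=\dot p+pa.
\end{equation}
Convolving with $K$, we see that $\partial_tW$ is bounded and $\partial_tW\ge-\Theta-C$. Since $|\nabla W|\le C$, the function $w$ is Lipschitz in time and $w'\ge-\Theta-C_1$.

Put $\lambda:=(k-1)\hat p/\nu$ and $\phi:=-\hat p'=-\lambda Q$. By \eqref{eq:odeQ} we have $\lambda'Q\ge0$ and
\[
Q'=w'+(1-\nu g_p)\phi+\nu\sum_ir\si\big(G\si-g\big)^2.
\]
Where $\phi>0$ we have $Q<0$, hence $\hat p>p_*$. On this set, therefore,
\[
\phi'\le\lambda\big(\Theta+C_1-(1+\nu\alpha)\phi\big),\qquad (k-1)p_*/\nu\le\lambda\le Ck.
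\]
Let $\bar\Theta(t):=C_1/(\nu\alpha)+C_2ke^{-\alpha p_*(k-1)t}$, with $C_2$ so large that $\phi(0,\cdot)\le\bar\Theta(0)$. Let $\eta:=\esssup_y(\phi-\bar\Theta)_+$, so that $\Theta\le\bar\Theta+\eta$. Where $\phi>\bar\Theta$ we find
\[
\phi'\le\lambda\eta-\lambda(\nu\alpha\bar\Theta-C_1)\le Ck\,\eta+\bar\Theta'.
\]
Thus $\eta(t)\le Ck\int_0^t\eta$, and $\eta=0$. The last claim follows from $\int_0^T|\hat p'|\le P+2\int_0^T\Theta$.
\end{proof}

We turn to the strain. Let $H_\sigma(u)=(4\pi\sigma)^{-d/2}e^{-|u|^2/4\sigma}$ be the heat kernel. For $0<\sigma\le1$ and a solution of any index, set
\[
v_\sigma:=H_\sigma\star v,\qquad S_\sigma:=\nabla v_\sigma=-\nabla^2H_\sigma\star W.
\]
The matrix $S_\sigma$ is symmetric, and $|S_\sigma|$ denotes its Frobenius norm. Because $v$ is a gradient, $\Delta v=\nabla a$. Therefore
\begin{equation}\label{eq:dsigma}
\partial_\sigma v_\sigma=\nabla H_\sigma\star a,\qquad \partial_\sigma S_\sigma=\nabla^2H_\sigma\star a,\qquad \nabla^2H_\sigma\star p=\nu\,\partial_\sigma S_\sigma-S_\sigma.
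\end{equation}
Integrating in $\sigma$, we obtain, for $1\le q\le\infty$,
\begin{equation}\label{eq:heat}
\|v-v_\sigma\|_q\le C\sigma^{1/2},\qquad |S_\sigma|\le C\log(e/\sigma),\qquad |\nabla S_\sigma|\le C\sigma^{-1/2}.
\end{equation}
Also $|\tr S_\sigma|=|H_\sigma\star a|\le C$. Taylor's formula for $v_\sigma$ now gives
\begin{equation}\label{eq:linear}
|v(t,x+u)-v(t,x)-S_\sigma(t,x)u|\le C\big(\sigma^{1/2}+\sigma^{-1/2}|u|^2\big).
\end{equation}

\begin{lemma}[A priori estimates II]\label{lem:strain}
Let $k<\infty$ and $0<\rho\le1$. Every trajectory $x(\cdot)$ of the field $v_{\rho^2}$ satisfies
\[
\int_0^T|S_{\rho^2}(t,x(t))|^2\dd t\le C\log(e/\rho).
\]
\end{lemma}

\begin{proof}
For $\rho^2\le\sigma\le1$ let $f_\sigma(t):=(H_\sigma\star p)(t,x(t))\in[0,P]$. All functions below are evaluated at $(t,x(t))$ unless indicated. By \eqref{eq:peq},
\[
f_\sigma'=H_\sigma\star(\dot p+pa)+\int\nabla H_\sigma(u)\cdot\big(x'-v(t,x-u)\big)\,p(t,x-u)\dd u.
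\]
By \eqref{eq:heat} we have $|x'-v(t,x)|\le C\rho\le C\sigma^{1/2}$. So, by \eqref{eq:linear}, replacing $x'-v(t,x-u)$ with $S_\sigma u$ changes the integral by at most $C$. For any matrix $S$ the Gaussian satisfies
\[
\nabla H_\sigma(u)\cdot Su=-2\sigma\,S:\nabla^2H_\sigma(u)-(\tr S)H_\sigma(u).
\]
With the last identity in \eqref{eq:dsigma}, this yields
\[
f_\sigma'\ge-\Theta-C-2\sigma S_\sigma:(\nu\,\partial_\sigma S_\sigma-S_\sigma)\ge-\Theta-C-\nu\sigma\,\partial_\sigma|S_\sigma|^2.
\]
Integrate against $\dd\sigma/\sigma$ over $[\rho^2,1]$ to get
\[
\nu|S_{\rho^2}|^2\le\nu|S_1|^2+\frac{\mathrm d}{\mathrm dt}\int_{\rho^2}^1f_\sigma\frac{\dd\sigma}{\sigma}+2(\Theta+C)\log\frac1\rho.
\]
It remains to integrate in time and to use Lemma~\ref{lem:onesided}.
\end{proof}

\begin{corollary}\label{cor:flow}
Let $k<\infty$, and let $\Phi_{s,t}$ be the flow of $v_{\rho^2}$ from time $s$ to time $t$. Then
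\begin{equation}\label{eq:kappa}
\Lip(\Phi_{s,t})\le\exp\big(C_0\sqrt{L|t-s|}\big),\qquad L:=\log(e/\rho).
\end{equation}
Moreover, $X(t,\cdot)$ and its inverse have the modulus of continuity \eqref{eq:modulus}.
\end{corollary}

\begin{proof}
The gradient of $\Phi_{s,t}$ is bounded by $\exp|\int_s^t|S_{\rho^2}||$, the integral being taken along a trajectory. So \eqref{eq:kappa} follows from the Cauchy--Schwarz inequality. Lemma~B and \eqref{eq:heat} give $|X(t,y)-\Phi_{0,t}(y)|\le C\rho\,e^{C\sqrt L}$. To compare $X(t,y)$ with $X(t,y')$, choose $\rho=|y-y'|$. For the inverse, reverse time.
\end{proof}

\section{Strong Stability of the Densities and the Pressure}\label{sec:stability}

We first compare two characteristics, labelled $1$ and $2$. They may come from different solutions, of indices $k_1,k_2\in[2,\infty]$, and they may have different labels $y$. We denote by $\delta\bn$, $\delta p$, $\delta w$, $\delta J$ the differences of $\hat\bn$, $\hat p$, $w$, $J$, and put
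\[
\iota:=|\delta\bn(0)|+\frac{\hat n_1(0)}{k_1}+\frac{\hat n_2(0)}{k_2},\qquad
\Lambda(t):=|\delta\bn(0)|+\int_0^t\big(|\delta p|+|\delta w|\big)\dd s.
\]
Gronwall's lemma applied to \eqref{eq:ode} gives
\begin{equation}\label{eq:dn}
|\delta\bn(t)|+|\delta J(t)|\le C\Lambda(t).
\end{equation}

\begin{lemma}[Contraction along Characteristics]\label{lem:contraction}
For labels outside a null set,
\begin{gather}
(1+\nu\alpha)\int_0^tJ_2|\delta p|\dd s\le\int_0^tJ_2|\delta w|\dd s+C\iota+C\int_0^t\Lambda\dd s,\label{eq:contr}\\
\Lambda(t)\le C\iota+C\int_0^t|\delta w|\dd s.\label{eq:Lambda}
\end{gather}
\end{lemma}

\begin{proof}
We drop the hats.

\emph{Step 1: an incompressible companion.} To each characteristic we attach functions $\bar n\in[0,1]$ and $\bar p\in[0,P]$, with $\bar n(0)=\min\{n(0),1\}$, such that
\begin{gather}
\nu\bar n'=\bar n\big(w-\bar p+\nu g(\bar p,r)\big),\qquad\bar p(1-\bar n)=0,\label{eq:companion}\\
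\sup_t|n-\bar n|+\int_0^T|p-\bar p|\dd t\le C\,n(0)/k.\label{eq:close}
\end{gather}
If $k=\infty$ or $n(0)=0$, take $(\bar n,\bar p)=(n,p)$. Otherwise, solve \eqref{eq:companion} with $\bar p=0$ until the time $\tau$ at which $\bar n$ reaches $1$, with $\tau=T$ if it never does. After $\tau$, set $\bar n=1$ and $\bar p=\Pi(w,r)$.

Suppose $\tau>0$. On $[0,\tau]$ we have $\bar n'\ge c\bar n$ and $-Cp\le(\log(n/\bar n))'\le0$. Hence $n\le\bar n\le\bar n(\tau)e^{-c(\tau-t)}$. Since $\bar n(\tau)\le\min\{1,Cn(0)\}$,
\[
\int_0^\tau p\dd t\le2\bar n(\tau)\int_0^\tau e^{-c(k-1)(\tau-t)}\dd t\le C\,n(0)/k.
\]
Thus $e^{-C/k}\bar n\le n\le\bar n$, and \eqref{eq:close} holds on $[0,\tau]$.

Suppose $\tau<T$. Then $n(0)\ge c$ and $n(\tau)\ge e^{-C/k}$, so $p(\tau)\ge c$. As $p$ increases while it is below $p_*$, we have $p\ge c$ on $[\tau,T]$. There $|n-1|\le C/k$ by \eqref{eq:law}, and
\[
|p-\bar p|\le|Q|=\frac{\nu|p'|}{(k-1)p}\le\frac Ck|p'|.
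\]
Lemma~\ref{lem:onesided} completes the proof of \eqref{eq:close}.

\emph{Step 2: monotonicity.} With $\bar\bn:=\bar nr$, equation \eqref{eq:companion} reads
\[
\nu\bar n'=\bar nw-\bar p+\nu\sum_i\bar n\si G\si(\bar p).
\]
Subtract the equations of the two companions. Multiply by the sign of $\delta\bar p$ where $\delta\bar p\neq0$, and by the sign of $\delta\bar n$ elsewhere. The companion with the larger pressure has density one, so the left-hand side becomes $\nu|\delta\bar n|'$ a.e. For the same reason, \eqref{eq:G} bounds the contribution of the sum by $-\nu\alpha|\delta\bar p|+C|\delta\bar\bn|$. Therefore
\[
\nu|\delta\bar n|'+(1+\nu\alpha)|\delta\bar p|\le|\delta w|+C|\delta\bar\bn|.
\]
Multiply by $J_2$ and integrate, using $|J_2'|\le C$, \eqref{eq:close} and \eqref{eq:dn}. This gives \eqref{eq:contr}, and Gronwall's lemma then gives \eqref{eq:Lambda}.
\end{proof}

Now take two solutions and compare the characteristics with the same label $y$. Put
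\[
\eps:=\frac1{k_1}+\frac1{k_2}+\|\delta\bn(0)\|_1+\|\delta\bn(0)\|_m,\qquad \zeta(y):=\sup_{t\le T}|X_1(t,y)-X_2(t,y)|.
\]

\begin{proposition}[Stability in Lagrangian Variables]\label{prop:lagr}
Let $q\in[m,\infty)$ if $d\ge2$, and $q=\infty$ if $d=1$. Then
\[
\|\zeta\|_q+\|\Lambda(T)\|_1\le C\eps^\theta
\]
holds in each of the following cases:
\begin{enumerate}[(a)]
\item $k_1<\infty$ and $0<\theta<1$;
\item $\theta=1$ and the maps $X_1(t)\circ X_1(s)^{-1}$ are uniformly Lipschitz, with $C$ depending also on their Lipschitz constant.
\end{enumerate}
Case (b) always applies if $d=1$, since then $\partial_xv_1=a_1$ is bounded.
\end{proposition}

\begin{proof}
The left-hand side is bounded, so we may assume that $\eps$ is small. Let
\[
\xi(t):=\|X_1(t)-X_2(t)\|_q,\qquad \Xi(t):=\eps+\int_0^t\xi\dd s,
\]
and let $q'$ be the exponent conjugate to $q$.

\emph{Step 1: splitting the pressure.} Let $\mu:=\hat p_1J_1-\hat p_2J_2=J_2\,\delta p+\hat p_1\,\delta J$. Then $p_1-p_2=F+R$, where
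\[
\int F\psi\dd x=\int\mu\,\psi(X_2)\dd y,\qquad \int R\psi\dd x=\int\hat p_1J_1\big(\psi(X_1)-\psi(X_2)\big)\dd y
\]
for all test functions $\psi$. By Lemma~A(i), $|\int R\psi|\le C\xi\|\nabla\psi\|_{q'}$. Duality and the boundedness of $\nabla^2K\star{}$ on $L^{q'}$ give
\begin{equation}\label{eq:R}
\|K\star R\|_q+\|\nabla K\star R\|_q\le C\xi.
\end{equation}
Moreover, $\|K\star R\|_1\le\|\nabla K\|_1\int\hat p_1J_1|X_1-X_2|\dd y\le C\xi$. The difference $W_1(X_1)-W_1(X_2)$ is bounded by $C\xi$ in $L^q$ because $W_1$ is Lipschitz, and in $L^1$ by Lemma~A(i). Since $m\le q$, we conclude that
\begin{equation}\label{eq:dw}
\delta w=(K\star F)(X_2)+E,\qquad \|E\|_1+\|E\|_m\le C\xi.
\end{equation}

\emph{Step 2: the $L^1$-bound.} From $\int K=1$, \eqref{eq:dw} and \eqref{eq:dn},
\[
\int J_2|\delta w|\dd y\le\|\mu\|_1+C\xi\le\int J_2|\delta p|\dd y+C\|\Lambda\|_1+C\xi.
\]
Insert this into \eqref{eq:contr}, integrated in $y$. The pressure term on the right has coefficient one, so it is absorbed by the left-hand side. We obtain $\|\Lambda(t)\|_1\le C\Xi(t)+C\int_0^t\|\Lambda\|_1$, and hence
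\begin{equation}\label{eq:L1}
\|\Lambda(t)\|_1\le C\Xi(t).
\end{equation}

\emph{Step 3: the velocity.} Define
\[
B(t,y):=\int_0^t\!\!\int\Gamma\big(|X_2(s,y)-X_2(s,y')|\big)\,|\mu(s,y')|\dd y'\dd s.
\]
Up to a constant, $B$ dominates the time integrals of $|K\star F|(X_2)$ and $|\nabla K\star F|(X_2)$. Since $\int_0^t|\mu|\dd s\le C\Lambda(t)$, we have $\|B(t)\|_1\le C\Xi(t)$.

We claim that $\|B(t)\|_\infty\le C\|\Lambda(t)\|_m$. For $d=1$ this holds because $\Gamma$ is bounded. For $d\ge2$, use $m>d$ to choose $\gamma>0$ with $(d-1)(1+\gamma)m'<d$. As $v_2$ is log-Lipschitz, $[0,T]$ splits into at most $C$ intervals $[s_j,s_{j+1}]$ on which
\[
|X_2(s,y)-X_2(s,y')|\ge c\min\{D,D^{1+\gamma}\},\qquad D:=|X_2(s_j,y)-X_2(s_j,y')|.
\]
Each interval contributes at most $C\int\Gamma(c\min\{D,D^{1+\gamma}\})\Lambda(t,y')\dd y'$ to $B$. The claim follows from H\"older's inequality and the change of variables $x=X_2(s_j,y')$.

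By \eqref{eq:Lambda}, \eqref{eq:dw} and interpolation,
\[
\|\Lambda\|_m\le C\Xi+C\|B\|_m\le C\Xi+C\,\Xi^{1/m}\|\Lambda\|_m^{1-1/m}.
\]
Thus $\|\Lambda\|_m\le C\Xi$, and so $\|B\|_q\le C\Xi$. Together with \eqref{eq:R}, this gives
\begin{equation}\label{eq:dv}
\Big\|\int_0^t|v_1-v_2|(s,X_2(s,\cdot))\dd s\Big\|_q\le C\Xi(t).
\end{equation}

\emph{Step 4: the flows.} In case (a), let $b:=H_{\eps^2}\star v_1$, $L:=\log(e/\eps)$ and $\kappa(s):=\exp(C_0\sqrt{Ls})$. In case (b), let $b:=v_1$ and let $\kappa$ be the constant Lipschitz bound. In both cases $\|v_1-b\|_q\le C\eps$, and the flow of $b$ from time $s$ to time $t$ is $\kappa(t-s)$-Lipschitz. Apply Lemma~B to $X_1$ and to $X_2$. Then
\[
|X_1-X_2|(t,y)\le\int_0^t\kappa(t-s)\,U'(s,y)\dd s=\kappa(0)U(t,y)+\int_0^t\kappa'(t-s)\,U(s,y)\dd s,
\]
where
\[
U(t,y):=\int_0^t\big(|v_1-b|(s,X_1)+|v_1-b|(s,X_2)+|v_1-v_2|(s,X_2)\big)\dd s.
\]
By \eqref{eq:dv}, $\|U(t)\|_q\le C\Xi(t)$. Since $\kappa'\ge0$, we may take norms and integrate by parts back, which yields
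\begin{equation}\label{eq:volterra}
\xi(t)\le C\kappa(T)\eps+C_3\int_0^t\kappa(t-s)\,\xi(s)\dd s,\qquad \|\zeta\|_q\le C\kappa(T)\,\Xi(T).
\end{equation}
In case (b), we conclude by Gronwall's lemma and \eqref{eq:L1}.

In case (a), fix a small $\gamma>0$. We have $\kappa(s)\le C_\gamma e^{\gamma Ls/2}$, with $C_\gamma=e^{C_0^2/2\gamma}$. Hence, for $\eps$ small,
\[
C_3\int_0^Te^{-\gamma Ls}\kappa(s)\dd s\le\frac{2C_3C_\gamma}{\gamma L}\le\frac12.
\]
Multiplying the first inequality of \eqref{eq:volterra} by $e^{-\gamma Lt}$, we get $\sup_te^{-\gamma Lt}\xi(t)\le C\kappa(T)\eps$. Therefore $\Xi(T)+\|\zeta\|_q\le C\eps^{1-2\gamma T}$, and \eqref{eq:L1} completes the proof.
\end{proof}

To return to Eulerian variables, let $Z_t:=X_1(t)^{-1}\circ X_2(t)$. The Jacobian of $Z_t$ is bounded above and below. For $u=\bn$ or $u=p$, the substitution $x=X_2(t,y)$ gives
\begin{equation}\label{eq:euler}
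\|u_1(t)-u_2(t)\|_1\le C\|\hat u_1(t)-\hat u_2(t)\|_1+C\int|\hat u_1(t,Z_ty)-\hat u_1(t,y)|\dd y.
\end{equation}
By \eqref{eq:dn} and the definition of $\Lambda$, the first term is bounded by $C\|\Lambda(T)\|_1$. This holds uniformly in time for $u=\bn$, and after integration in time for $u=p$.

\begin{proposition}[Stability in Eulerian Variables]\label{prop:euler}
Let $k_1<\infty$, and let $\omega_1$ be the $L^1$-modulus of continuity of the first datum. For $0<\theta<1$, and also for $\theta=1$ if $d=1$,
\[
\sup_{t\le T}\|\bn_1-\bn_2\|_1+\int_0^T\|p_1-p_2\|_1\dd t\le C\big(\eps^\theta+\omega_1(\eps^\theta)\big).
\]
\end{proposition}

\begin{proof}
We may assume $\eps$ small. If $d\ge2$, choose $\vartheta<1$ and $q\in[m,\infty)$ with $\vartheta^2(\vartheta-1/q)\ge\theta$. If $d=1$, take $\vartheta=1$ and $q=\infty$. In both cases $X_1(t)^{\pm1}$ are uniformly $\vartheta$-H\"older, by Corollary~\ref{cor:flow} if $d\ge2$.

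Apply \eqref{eq:dn} and \eqref{eq:Lambda} to the labels $y+h$ and $y$ of the first solution, and integrate in $y$. By Lemma~A(i) with $q=\infty$, the term involving $\delta w$ is at most $C|h|^\vartheta$ for $|h|\le1$. So
\begin{equation}\label{eq:transl}
\sup_t\|\hat\bn_1(t,\cdot+h)-\hat\bn_1(t)\|_1+\int_0^T\|\hat p_1(t,\cdot+h)-\hat p_1(t)\|_1\dd t\le C\big(\omega_1(|h|)+\eps+|h|^\vartheta\big).
\end{equation}
By Proposition~\ref{prop:lagr} and Chebyshev's inequality, $\zeta\le C\eps^{\vartheta-1/q}$ outside a set of measure at most $C\eps$. That set contributes at most $C\eps$ to the last integral in \eqref{eq:euler}. On its complement,
\[
|Z_ty-y|\le\ell:=C\eps^{\vartheta(\vartheta-1/q)}.
\]
There Lemma~A(ii) and \eqref{eq:transl} give the bound $C(\omega_1(2\ell)+\eps+\ell^\vartheta)$. We conclude by the choice of $\vartheta$ and $q$ and the subadditivity of $\omega_1$.
\end{proof}

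\section{Incompressible Limit and Complementarity Relation}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The case $k<\infty$ is covered by Lemma~\ref{lem:finite} and Corollary~\ref{cor:flow}. Let $\bn_0$ be admissible for $k=\infty$, and let $(\bn_k,p_k)$ be solutions with this same datum. By Proposition~\ref{prop:euler} they form a Cauchy family in $C([0,T];L^1)\times L^1((0,T)\times\R^d)$. The uniform bounds allow us to pass to the limit in \eqref{eq:system}. The limit satisfies $n\le1$ because $n_k^{k-1}\le P$. Along a subsequence that converges a.e., $p_k\le2n_k^{k-1}\to0$ wherever $n<1$, so $p(1-n)=0$. Thus the limit is a solution of index $\infty$, and \eqref{eq:compl} follows from Lemma~\ref{lem:bounds}.

By Proposition~\ref{prop:euler} with $k_2=\infty$, every solution of index $\infty$ with datum $\bn_0$ is the limit of $(\bn_k,p_k)$. This proves uniqueness. Finally, by Proposition~\ref{prop:lagr}, the flows converge uniformly in $t$ for a.e.\ $y$, along a subsequence. Hence the modulus \eqref{eq:modulus} passes to the limit flow and its inverse.
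\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Parts (i) and (ii) follow from Proposition~\ref{prop:euler} with $k_1=k$ and $k_2=\infty$, since $\omega_1\le\omega+2\eps_k$. Note that the data are uniformly bounded, so convergence in $L^1$ implies $\eps_k\to0$.

For (iii) we may assume $d\ge2$. We now take the limit solution as the first solution, and omit its index. Applied to two labels $y,y'$, estimates \eqref{eq:dn} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:labels}
\sup_t|\hat\bn(t,y)-\hat\bn(t,y')|+\int_0^T|\hat p(t,y)-\hat p(t,y')|\dd t\le C\sup_t|X(t,y)-X(t,y')|.
\end{equation}

\emph{Step 1: the flow is Lipschitz.} We have $\int\nabla^2H_\sigma=0$ and $\int_0^1|\nabla^2H_\sigma(u)|\dd\sigma\le C|u|^{-d}e^{-c|u|^2}$. Since $W$ is Lipschitz, \eqref{eq:dsigma} shows that at $x=X(t,y)$
\[
\sup_{\sigma\le1}|S_\sigma(t,x)|\le C\lambda(t,y),\qquad \lambda(t,y):=1+\int_{|z-x|\le1}\frac{|p(t,z)-\hat p(t,y)|}{|z-x|^d}\dd z.
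\]
Taking $\sigma=|u|^2$ in \eqref{eq:linear}, and using the boundedness of $v$ for $|u|>1$, we get
\[
|v(t,x+u)-v(t,x)|\le C\lambda(t,y)|u|\qquad\text{for all }u.
\]
Substitute $z=X(t,y')$ in the definition of $\lambda$. By \eqref{eq:modulus} and \eqref{eq:labels}, for $\vartheta<1$ close enough to one,
\[
\int_0^T\lambda(t,y)\dd t\le C+C\int_{|y-y'|\le C}|y-y'|^{\vartheta-d/\vartheta}\dd y'\le C\qquad\text{for a.e. }y.
\]
By Gronwall's lemma and continuity, the maps $X(t)\circ X(s)^{-1}$ are uniformly Lipschitz.

\emph{Step 2: the rate.} Proposition~\ref{prop:lagr}(b) gives $\|\zeta\|_m+\|\Lambda(T)\|_1\le C\eps_k$, and $|Z_ty-y|\le C\zeta(y)$. The right-hand side of \eqref{eq:labels} is now at most $C|y-y'|$. So $\hat\bn$ is Lipschitz in $y$. Since $\Pi\ge p_*$, the saturation time $\tau$ of Lemma~\ref{lem:bounds} is Lipschitz as well. As $\hat p=\Pi(w,\hat\bn)\one_{t>\tau}$, it follows that
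\[
|\hat\bn(t,Z_ty)-\hat\bn(t,y)|\le C\zeta(y),\qquad
|\hat p(t,Z_ty)-\hat p(t,y)|\le C\zeta(y)+C\one_{|t-\tau(y)|\le C\zeta(y)}.
\]
Both left-hand sides vanish outside a fixed ball, because $\bn_0$ has compact support and $\zeta\le C$. Inserting these bounds into \eqref{eq:euler} yields $\mathcal E_k\le C\eps_k$.
\end{proof}

\section{Optimality of the Rates}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
Take a subsequence that realises the lower limit and along which $p_k\to p_\infty$ a.e. On $\{p_\infty>0\}$ we have $n_\infty=1$, and
\[
k(n_k-n_\infty)=k\Big(\big(\tfrac{k-1}{k}p_k\big)^{1/(k-1)}-1\Big)\longrightarrow\log p_\infty.
\]
Fatou's lemma gives the claim.
\end{proof}

The idea for part (ii) is that the tip of a conical tumour moves along its axis while being compressed without bound in the same direction. A delay of order $1/k$ then produces an error much larger than $1/k$.

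\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
Write $G=G\si$ and $x=(x_1,x')$. In this proof the subscript $1$ denotes the first coordinate. Let
\[
\Omega:=\{|x'|<x_1<1\},\qquad t_0:=\frac{\log2}{G(0)},\qquad T\ge t_0+2,\qquad \mathcal B:=W^{1,1}\cap C_b(\R^d).
\]
For $f\in\mathcal B$ with $0\le f\le1$, consider the datum $\bn_0=\frac12(f,1-f)\one_\Omega\in BV$.

The total density $n_\infty$ solves the problem with one species. By uniqueness, the flow $X$ does not depend on $f$ and commutes with orthogonal maps of $x'$. Up to time $t_0$ we have $p_\infty=0$ and $n_\infty=\frac12e^{G(0)t}\one_\Omega$. Afterwards, with $\Omega_t:=X(t,\Omega)$ and $Y(t):=X(t)^{-1}$,
\[
n^{(1)}_\infty=(f\circ Y)\one_{\Omega_t},\qquad p_\infty=\Pi(W)\one_{\Omega_t}.
\]
Here $\Pi$ depends on $W$ alone and has Lipschitz constant at most $1/(1+\nu\alpha)$. Suppose, for a contradiction, that $\mathcal E_k=O(1/k)$ for every such $f$ and every family of solutions with $\eps_k=O(1/k)$.

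\emph{Step 1: a shift in time.} Let $\bn_k$ be a solution on $[0,T+1]$ with datum $\bn_0$. For large $k$ and $t\le1/k$ we have $n_k\le3/4$. On this interval $p_k$ and $X_k-\mathrm{id}$ are therefore $O(e^{-ck})$, while $\hat\bn_k=(1+O(1/k))\bn_0$. By Lemma~A(i) and interpolation, $\bn_k(1/k)-\bn_0=O(1/k)$ in $L^1\cap L^m$. If $M$ is large, $\bn_k(1/k)$ is admissible. So our supposition applies both to $\bn_k$ and to $\bn_k(\cdot+1/k)$, and
\[
\sup_k\ \sup_{t\le T-1}k\,\big\|n^{(1)}_\infty(t+1/k)-n^{(1)}_\infty(t)\big\|_1<\infty.
\]
The function $n^{(1)}_\infty$ is linear in $f$, and the functions $f$ under consideration span $\mathcal B$. By the Banach--Steinhaus theorem, this supremum is at most $C\|f\|_{\mathcal B}$ for all $f\in\mathcal B$. From now on we count time from $t_0$ and consider $t\in[0,1]$.

\emph{Step 2: the compression is bounded.} The map $t\mapsto\one_{\Omega_t}$ is continuous in $L^1$, and $W=K\star(\Pi(W)\one_{\Omega_t})$ is the fixed point of a contraction. Hence $p_\infty$ is continuous in time with values in $L^1$, and $v$ is continuous. In the region $\mathcal O:=\{(t,x):x\in\Omega_t\}$ the pressure is Lipschitz in $x$. By interior Schauder estimates, $\nabla v$ is continuous in $\mathcal O$. So $Y\in C^1(\mathcal O)$ and $\partial_tY=-(\nabla Y)v$ there.

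Letting $k\to\infty$ in Step 1, we get
\[
\int_{\Omega_t}|\nabla f(Y)\cdot\partial_tY|\dd x\le C\|f\|_{\mathcal B},\qquad f\in C^1_c(\Omega).
\]
Take $f(y)=\chi((y-y_0)/\rho)\sin(y_1/\rho^d)$, with $y_0\in\Omega$ and a bump function $\chi$. These functions are bounded in $\mathcal B$. Since $d\ge2$, letting $\rho\to0$ gives $|\partial_tY_1|\le C$ in $\mathcal O$.

On the axis, $v=v_1e_1$ and $\partial_tY_1=-v_1\partial_1Y_1$. Also $v_1(0,0)<0$, because $K$ is radially decreasing and $\Omega\subset\{x_1>0\}$. Hence $|\partial_1Y_1|\le C$ on the part of the axis inside $\Omega_t$ near the tip, for small $t$. Put $x(t):=X(t,0)$ and $V(t,y):=X(t,y)-x(t)$. We have found $c_1>0$ such that
\begin{equation}\label{eq:nocompress}
V_1(t,se_1)\ge c_1s\qquad\text{for all small }t,s>0.
\end{equation}

\emph{Step 3: the compression is unbounded.} By symmetry, $S_\sigma(t,x(t))=\mathrm{diag}(s_\sigma,\tilde s_\sigma,\dots,\tilde s_\sigma)$, and its trace is bounded. Let
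\[
\beta_\sigma(t):=-\int_0^ts_\sigma,\qquad D_\sigma(t):=\exp\int_0^tS_\sigma(s,x(s))\dd s,
\]
and fix $A>0$ with $e^{-A}\le c_1/2$.

Suppose that $|\beta_\sigma|\le A$ on $[0,t]$. Then $D_\sigma^{\pm1}$ are bounded on $[0,t]$ in terms of $A$. By \eqref{eq:linear},
\[
V'=S_\sigma V+O\big(\sigma^{1/2}+\sigma^{-1/2}|V|^2\big).
\]
Apply variation of constants and a continuity argument, forwards or backwards in time. For each $R\ge1$, and for $t$ small in terms of $A$ and $R$ only, we obtain
\begin{equation}\label{eq:almostlinear}
|V(t,y)-D_\sigma(t)y|\le C_R\,t\sqrt\sigma\qquad\text{if }|y|\le R\sqrt\sigma\text{ or }|V(t,y)|\le R\sqrt\sigma.
\end{equation}
This has two consequences for small $t$ and $\sigma$.

First, taking $y=\sqrt\sigma e_1$ and using \eqref{eq:nocompress}, we find $c_1\le e^{-\beta_\sigma(t)}+Ct$. So $\beta_\sigma(t)<A$.

Second, within the ball of radius $R\sqrt\sigma$, the set $\Omega_t-x(t)$ agrees with the cone $\mathcal C:=D_\sigma(t)\{|x'|<x_1\}$ except at distance at most $C_Rt\sqrt\sigma$ from $\partial\mathcal C$. The half-angle $\varphi$ of $\mathcal C$ lies in a compact subset of $(0,\pi/2)$ that depends only on $A$. In polar coordinates,
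\[
\sigma\int_{\mathcal C}\partial_1^2H_\sigma\dd u=c_d\int_0^\varphi(d\cos^2\psi-1)\sin^{d-2}\psi\dd\psi=c_d\cos\varphi\,\sin^{d-1}\varphi\ge c,
\]
where $c_d>0$. On $\Omega_t$ we have $p_\infty(t,z)=\Pi(W(t,x(t)))+O(|z-x(t)|)$, and $\Pi\ge p_*$. Choose $R$ large to control the Gaussian tail, and then $t_1$ and $\sigma_0$ small. By \eqref{eq:dsigma} and \eqref{eq:heat},
\[
\sigma\,\partial_\sigma s_\sigma=\nu^{-1}\sigma\big((\partial_1^2H_\sigma\star p_\infty)(t,x(t))+s_\sigma\big)\ge c_2>0.
\]
Both consequences hold whenever $t\le t_1$, $\sigma\le\sigma_0$ and $|\beta_\sigma|\le A$ on $[0,t]$. Let $C_4:=\sup|S_{\sigma_0}|$, and decrease $t_1$ so that $C_4t_1<A$.

Given $\sigma_1<\sigma_0$, let $t^*\le t_1$ be the largest time such that $|\beta_\sigma|\le A$ on $[0,t^*]$ for all $\sigma\in[\sigma_1,\sigma_0]$. In this range $s_\sigma\le C_4-c_2\log(\sigma_0/\sigma)$, and therefore
\[
-A<t\big(c_2\log(\sigma_0/\sigma)-C_4\big)\le\beta_\sigma(t)<A.
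\]
By continuity, $t^*=t_1$. Taking $t=t_1$ and $\sigma=\sigma_1\to0$ gives a contradiction.
\end{proof}

\section{Conclusions}

The incompressible Brinkman system is well posed for bounded integrable data, for any number of species and in any dimension. It is the limit of the whole compressible family. For data of bounded variation the optimal exponent in the rate is one. It is attained in one dimension, but not in general in higher dimensions.

Some questions remain open. The counterexample of Theorem~\ref{thm:optimal}(ii) allows the data to vary with $k$ by $O(1/k)$, and we have not shown that it can be realised with $\bn_{0,k}=\bn_0$. For patches with smooth boundary in dimension $d\ge2$ we obtain $k^{-1+o(1)}$, and we do not know whether $O(1/k)$ holds. Finally, our constants degenerate as $\nu\to0$, so the estimates give no rate for the joint limit studied in \cite{DJK}.

\section*{Appendix}

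We recall two standard tools. The first is in the spirit of \cite{CDL}.

\begin{lemmaA}
Let $X_1,X_2:\R^d\to\R^d$ be measurable, with $|X_j^{-1}(E)|\le C|E|$ for all Borel sets $E$.
\begin{enumerate}[(i)]
\item For $1<q\le\infty$,
\[
\int|\psi(X_1)-\psi(X_2)|\dd y\le C\|\nabla\psi\|_{q'}\|X_1-X_2\|_q.
\]
For $q=\infty$ one may replace $\|\nabla\psi\|_1$ by $|\psi|_{BV}$.
\item If $|X_1-X_2|\le\ell$ on a set $E$, then
\[
\int_E|\psi(X_1)-\psi(X_2)|\dd y\le C\ell^{-d}\int_{|h|\le2\ell}\|\psi(\cdot+h)-\psi\|_1\dd h.
\]
\end{enumerate}
\end{lemmaA}

\begin{proof}
For (ii), average the inequality $|\psi(X_1)-\psi(X_2)|\le|\psi(X_1)-\psi(z)|+|\psi(z)-\psi(X_2)|$ over $z\in B(X_1,\ell)\subset B(X_2,2\ell)$, and change variables. This also gives (i) for $q=\infty$. For $q<\infty$, use the pointwise inequality
\[
|\psi(x)-\psi(z)|\le C|x-z|\big(\mathcal M|\nabla\psi|(x)+\mathcal M|\nabla\psi|(z)\big),
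\]
H\"older's inequality, and the boundedness of the maximal operator $\mathcal M$ on $L^{q'}$.
\end{proof}

The second is the usual error formula for Lipschitz flows, cf.\ \cite{Bre}.

\begin{lemmaB}
Let $b$ be a bounded field, log-Lipschitz in $x$ uniformly in $t$. Suppose that its flow satisfies $\Lip(\Phi_{s,t})\le\kappa(t-s)$ for $s\le t$, with $\kappa$ continuous. Then every Lipschitz curve $x(\cdot)$ satisfies
\[
|x(t)-\Phi_{0,t}(x(0))|\le\int_0^t\kappa(t-s)\,|x'(s)-b(s,x(s))|\dd s.
\]
\end{lemmaB}

\begin{proof}
Take a partition $(s_j)$ of $[0,t]$. The increment of $s\mapsto\Phi_{s,t}(x(s))$ over $[s_j,s_{j+1}]$ is at most
\[
\kappa(t-s_{j+1})\,\big|x(s_{j+1})-\Phi_{s_j,s_{j+1}}(x(s_j))\big|\le\kappa(t-s_{j+1})\int_{s_j}^{s_{j+1}}|x'-b(s,x)|\dd s+o(s_{j+1}-s_j),
\]
uniformly in $j$. Sum over $j$ and refine the partition.
\end{proof}

\end{document}
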